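\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\T}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Breaking near the peaked periodic wave]{\bf A short proof of the instability of peaked periodic waves in the Camassa--Holm equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Madiyeva and Pelinovsky showed that the peaked periodic wave $\varphi$ of the Camassa--Holm equation is unstable in $W^{1,\infty}$ and that its small perturbations can break in finite time. We give a short self-contained proof, which needs neither orbital stability nor equations for the perturbation. Completing a square bounds the nonlocal term by the conserved mean and energy. This gives a breaking criterion for Lipschitz data, with $\varphi$ exactly at the threshold. The data $\varphi-\varepsilon\sin x$ lie beyond the threshold and break no later than $\log(2/\varepsilon)+O(\varepsilon)$.
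\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Camassa--Holm (CH) equation of shallow water theory \cite{CH},
\begin{equation}\label{CH}
u_t-u_{txx}+3uu_x=2u_xu_{xx}+uu_{xxx},
\end{equation}
on the circle $\T:=\mathbb{R}/2\pi\mathbb{Z}$. Put $m:=1/\sinh\pi$ and $M:=\coth\pi$, and let $\varphi$ be the even $2\pi$-periodic function with
\begin{equation}\label{phi}
\varphi(x)=m\cosh(\pi-x),\quad x\in[0,2\pi].
\end{equation}
Since $\frac12\varphi$ is the Green function of $1-\partial_x^2$, equation \eqref{CH} takes the nonlocal form
\begin{equation}\label{CHconv}
u_t+uu_x+P_x=0,\qquad P=P[u]:=\frac12\,\varphi\ast\Big(u^2+\frac12u_x^2\Big).
\end{equation}
The profile $\varphi$ has a peak at $x=0$, where $\varphi(0)=M$ and $\varphi'(0^\pm)=\mp1$. It travels as the {\em peaked periodic wave} $u(t,x)=\varphi(x-Mt)$.

The initial-value problem for \eqref{CHconv} has a unique local solution for Lipschitz data \cite{DKT}. This solution conserves
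\begin{equation}\label{conserved}
I(u):=\int_\T u\,dx,\qquad E(u):=\int_\T(u^2+u_x^2)\,dx=\|u\|_{H^1}^2.
\end{equation}
Lenells \cite{Len1,Len2} combined these two quantities with a third, cubic one to show that the peaked periodic wave is orbitally stable in $H^1$. Madiyeva and Pelinovsky proved that stability fails in $W^{1,\infty}$.

\begin{theorem}\cite{MP}\label{thm-MP}
Let $\delta>0$. There is $u_0\in W^{1,\infty}(\T)$ with
\begin{equation}\label{initial}
\|u_0-\varphi\|_{H^1}+\|u_0'-\varphi'\|_{L^\infty}<\delta
\end{equation}
such that the solution $u$ of \eqref{CHconv} with data $u_0$ and maximal existence time $T$ satisfies
\begin{equation}\label{final}
\|u_x(t_0,\cdot)-\varphi'(\cdot-\xi(t_0))\|_{L^\infty}\geq1
\end{equation}
at some $t_0\in(0,T)$, where $\xi(t)$ is the position of the peak of $u(t,\cdot)$. The data can also be chosen so that $T<\infty$.
\end{theorem}

The solution here is continuous in time with values in $H^1$. It is also continuous with values in $W^{1,\infty}$ in the frame of the peak, which is the frame used in \cite{MP}. (In a fixed frame even $\varphi(x-Mt)$ lacks the latter property.)

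The proof in \cite{MP} follows the work of Natali and Pelinovsky \cite{NP} on the line; see \cite{CP} for the Novikov equation. It splits the solution into a translate of $\varphi$ and a perturbation, simplifies the linear terms by a convolution identity, and solves a system for the perturbation, its primitive and its derivative. The theorem of Lenells then controls the forcing in the equation for the slope at the peak.

Our aim is to prove Theorem \ref{thm-MP} without these steps. We work with $u$ itself and with one conserved quantity $K(u)\ge 0$, defined by
\begin{equation}\label{K}
K(u)^2:=\frac M2E(u)-\frac{m^2}4I(u)^2.
\end{equation}
The right side is positive for $u\neq0$, because $I(u)^2\le2\pi E(u)$ and $\pi m^2<1<M$. Theorem \ref{thm-MP} will be a consequence of the following criterion.

\begin{theorem}\label{thm-breaking}
Let $u_0\in W^{1,\infty}(\T)$, $a:=-\essinf u_0'$, and $K:=K(u_0)$. If $a>K$, then
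\begin{equation}\label{lifespan}
T\le\frac1K\log\frac{a+K}{a-K}
\end{equation}
and $\essinf_x u_x(t,x)\to-\infty$ as $t\to T^-$.
\end{theorem}

The point is that $a=K=1$ for $u_0=\varphi$. Subtracting $\varepsilon\sin x$ raises $a$ by $\varepsilon$, but raises $K$ only by $O(\varepsilon^2)$. Hence the single family
\[
u_0(x)=\varphi(x)-\varepsilon\sin x
\]
gives both assertions of Theorem \ref{thm-MP}. These solutions have exactly one peak, as do those in \cite{MP}, and \eqref{final} holds for them with any translation in place of $\xi(t_0)$.

Deducing breaking from a Riccati inequality for the slope is a classical idea. The closest model for Theorem \ref{thm-breaking} is the criterion $\inf u_0'<-\|u_0\|_{H^1}/\sqrt2$ of Constantin and Escher \cite{CE} for smooth data on the line, which rests on the bound $P\ge\frac12u^2$. On the circle that bound leads to the threshold $\sqrt{ME(u_0)/2}$. This equals $M>1$ at $\varphi$, so it misses all small perturbations of $\varphi$. Best constants in bounds of the type $P\ge cu^2$ on the circle were studied in \cite{JLZ,BC}. What we add is a term containing the mean,
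\begin{equation}\label{key}
P[u]\ge\frac12u^2+\frac{m^2}8I(u)^2,
\end{equation}
which makes the bound exact at the peak of $\varphi$. We have not seen \eqref{key} elsewhere. Smooth periodic solutions are also known to break exactly when $u_0-u_0''$ changes sign; see McKean \cite{McK}, and \cite{LLY} for $H^s$ data with $s>\frac52$. Those results assume more regularity than peaked data have, and we do not use them.

The note has three further sections. Section 2 contains the standard local theory, with proofs included so that nothing needs to be quoted. Section 3 proves \eqref{key}. Section 4 derives both theorems.

\section{Lipschitz solutions and their characteristics}

Write $B:=W^{1,\infty}(\T)$. By a solution on $[0,T)$ we mean a function that is Lipschitz on $[0,\tau]\times\T$ for each $\tau<T$ and satisfies \eqref{CHconv} almost everywhere. Any weak solution that is bounded in $B$ on compact time intervals is of this kind, since the equation then bounds $u_t$. The characteristics $X$ of a solution, and its values $U$ along them, are given by
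\[
X_t=u(t,X),\qquad X(0,s)=s,\qquad U(t,s):=u(t,X(t,s)).
\]
The first lemma treats \eqref{CHconv} as an ordinary differential equation for $(X,U)$, a method due to Misio{\l}ek \cite{Mis} and to De Lellis, Kappeler and Topalov \cite{DKT}.

\begin{lemma}\label{lem-local}
Each $u_0\in B$ gives rise to a unique maximal solution $u$ on an interval $[0,T)$, and $X-\id$ and $U$ belong to $C^1([0,T),B)$. If $T<\infty$, then $\|u(t,\cdot)\|_B\to\infty$ as $t\to T^-$.
\end{lemma}

\begin{proof}
For any $X-\id,U\in B$ with $\essinf X_s>0$, put
\[
u:=U\circ X^{-1},\quad \cP:=P[u]\circ X,\quad \cQ:=P[u]_x\circ X,\quad \rho:=U^2X_s+\frac{U_s^2}{2X_s}.
\]
By \eqref{phi} and a change of variables,
\begin{align*}
\cP(s)&=\frac m2\int_s^{s+2\pi}\cosh(\pi+X(s)-X(r))\rho(r)\,dr,\\
\cQ(s)&=\frac m2\int_s^{s+2\pi}\sinh(\pi+X(s)-X(r))\rho(r)\,dr,
\end{align*}
and therefore
\begin{equation}\label{PQ}
\cP_s=\cQ X_s,\qquad \cQ_s=\cP X_s-\rho.
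\end{equation}
These formulas show that $(X,U)\mapsto\cQ\in B$ is bounded and Lipschitz on each set where $\|X-\id\|_B+\|U\|_B\le R$ and $X_s\ge1/R$. Picard's theorem in $B\times B$ thus solves
\begin{equation}\label{ODE}
X_t=U,\qquad U_t=-\cQ,\qquad (X,U)|_{t=0}=(\id,u_0)
\end{equation}
uniquely, for a time that depends only on an upper bound for $\|u_0\|_B$. The map $(t,s)\mapsto(t,X(t,s))$ is bi-Lipschitz, so the chain rule $U_t=(u_t+uu_x)\circ X$ holds almost everywhere. Hence $u$ is a solution.

Conversely, the flow of any solution is bi-Lipschitz on compact time intervals. The same chain rule gives \eqref{ODE} in integrated form for almost every $s$, and then for every $s$ by continuity. As $U$ and $\cQ$ are locally bounded in $B$, the pair $(X-\id,U)$ is locally Lipschitz in $t$ with values in $B\times B$, and so it is a $C^1$ solution of \eqref{ODE}. This proves uniqueness and the stated regularity. The last assertion follows by restarting the solution at times close to $T$.
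\end{proof}

Next we record the equation for the slope $p:=u_x(t,X)=U_s/X_s$, together with the conservation laws.

\begin{lemma}\label{lem-slope}
The slope $p\in C^1([0,T),L^\infty(\T))$ satisfies
\begin{equation}\label{Riccati}
p_t=-\frac12p^2+(u^2-P)(t,X).
\end{equation}
The quantities $I(u)$ and $E(u)$ are constant in time, and $u\in C([0,T),H^1(\T))$.
\end{lemma}

\begin{proof}
By \eqref{PQ} and \eqref{ODE}, we have $X_{st}=pX_s$ and
\[
p_t=-\frac{\cQ_s}{X_s}-p^2=U^2-\cP-\frac12p^2,
\]
which is \eqref{Riccati}. It follows that
\[
(UX_s)_t=\Big(\frac12U^2-\cP\Big)_s,\qquad
\big((U^2+p^2)X_s\big)_t=(U^3-2U\cP)_s.
\]
Integration over a period shows that $I$ and $E$ are conserved. Finally, $u$ is continuous in $L^\infty$ and has constant $H^1$ norm. It is therefore weakly, and then strongly, continuous in $H^1$.
\end{proof}

The last lemma plays no part in the proof of breaking. It only identifies the peak $\xi(t)$ in Theorem \ref{thm-MP}. Let $\cC$ be the closed subspace of $B$ formed by the functions whose restriction to $[0,2\pi]$ is $C^1$.

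\begin{lemma}\label{lem-peak}
If $u_0\in\cC$ and $\xi(t):=X(t,0)$, then $t\mapsto u(t,\cdot+\xi(t))$ belongs to $C([0,T),\cC)$. If $u_0'$ jumps at $0$, then $u_x(t,\cdot)$ jumps at $\xi(t)$ for all $t<T$.
\end{lemma}

\begin{proof}
By \eqref{PQ}, $\cQ\in\cC$ whenever $X-\id,U\in\cC$. The set of times at which $X-\id,U\in\cC$ contains $0$ and is closed. It is open to the right by Picard's theorem in $\cC\times\cC$, so it is all of $[0,T)$. Thus $X(t,\cdot)-\xi(t)$ is a $C^1$ diffeomorphism of $[0,2\pi]$ that depends continuously on $t$. Composing $U$ with its inverse gives the first claim. The slopes $p(t,0^+)$ and $p(t,0^-)$ solve the same scalar equation \eqref{Riccati}, so they never meet if they differ initially.
\end{proof}

\section{Bound on the nonlocal term}

On $(0,2\pi)$ we have $\varphi''=\varphi$ and $\varphi^2-(\varphi')^2=m^2$. Integration by parts gives
\begin{equation}\label{reproduce}
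\int_\T(\varphi f+\varphi'f')\,dx=2f(0),\quad f\in H^1(\T).
\end{equation}
The choices $f=1$ and $f=\varphi$ give $I(\varphi)=2$ and $E(\varphi)=2M$, so that
\begin{equation}\label{Kphi}
K(\varphi)^2=M^2-m^2=1.
\end{equation}
The Cauchy--Schwarz inequality in \eqref{reproduce}, applied to the translates of $f$, gives the known sharp Sobolev bound
\begin{equation}\label{Sobolev}
\|f\|_{L^\infty}^2\le\frac M2E(f).
\end{equation}
The next lemma takes the place of orbital stability in our argument.

\begin{lemma}\label{lem-key}
Every $f\in H^1(\T)$ satisfies $f^2-P[f]\le\frac12K(f)^2$ on $\T$.
\end{lemma}

\begin{proof}
By translation invariance it suffices to consider $x=0$. Apply \eqref{reproduce} to $f^2$ and complete the square:
\begin{align*}
4P[f](0)-2f(0)^2
&=\int_\T\big(\varphi f^2-2\varphi'ff'+\varphi(f')^2\big)\,dx\\
&=\int_\T\frac{(\varphi f'-\varphi'f)^2+m^2f^2}{\varphi}\,dx
\ \ge\ \frac{m^2}2I(f)^2.
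\end{align*}
The last step is the Cauchy--Schwarz inequality $I(f)^2\le I(\varphi)\int_\T f^2\varphi^{-1}dx$. This proves \eqref{key}. Together with \eqref{Sobolev}, it yields
\[
f^2-P[f]\le\frac12f^2-\frac{m^2}8I(f)^2\le\frac12K(f)^2.\qedhere
\]
\end{proof}

\section{Nonlinear instability and wave breaking}

We first prove the criterion and then apply it near $\varphi$.

\begin{proof}[Proof of Theorem \ref{thm-breaking}]
Since $K$ is conserved, Lemmas \ref{lem-slope} and \ref{lem-key} give
\begin{equation}\label{ineq}
p_t\le\frac12(K^2-p^2).
\end{equation}
By Fubini's theorem, $p$ has a representative such that, for almost every $s$, the function $p(\cdot,s)$ is locally absolutely continuous, starts from $u_0'(s)$, and satisfies \eqref{ineq} for almost every $t$. Fix such an $s$ with $b:=-u_0'(s)>K$, and put $z:=-p(\cdot,s)$. Then $z'\ge\frac12(z^2-K^2)$, so $z$ increases from $b$ and
\[
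\frac d{dt}\log\frac{z+K}{z-K}=-\frac{2Kz'}{z^2-K^2}\le-K.
\]
The logarithm stays positive on $[0,T)$, hence $KT\le\log\frac{b+K}{b-K}$. Letting $b$ approach $a$, we obtain \eqref{lifespan}.

Now $\|u(t,\cdot)\|_B\to\infty$ as $t\to T^-$ by Lemma \ref{lem-local}. But $u$ is bounded by \eqref{Sobolev}, and $u_x\le\|u_0'\|_{L^\infty}+\frac12K^2T$ by \eqref{ineq}. Therefore $\essinf_xu_x(t,x)\to-\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-MP}]
Take $u_0=\varphi-\varepsilon\sin x$ with $0<\varepsilon\le\frac12$ and $(1+\sqrt{2\pi})\varepsilon<\delta$, so that \eqref{initial} holds. By Lemmas \ref{lem-slope} and \ref{lem-peak}, the solution has a single peak $\xi(t)$ and the continuity described after Theorem \ref{thm-MP}.

The function $\sin x$ has zero mean, and it is orthogonal to $\varphi$ in $H^1$ by \eqref{reproduce}. Hence $I(u_0)=2$ and $E(u_0)=2M+2\pi\varepsilon^2$. Also $a=-u_0'(0^+)=1+\varepsilon$. Since $\pi M<4$,
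\begin{equation}\label{example}
K(u_0)^2=1+\pi M\varepsilon^2<1+2\varepsilon<a^2.
\end{equation}
By Theorem \ref{thm-breaking}, $T$ is finite and $\|u_x(t_0,\cdot)\|_{L^\infty}\ge2$ for some $t_0\in(0,T)$. As $\|\varphi'\|_{L^\infty}=1$, the triangle inequality gives \eqref{final}, whatever the value of $\xi(t_0)$.
\end{proof}

Two comments complete the picture. First, \eqref{lifespan} and \eqref{example} give the bound $T\le\log(2/\varepsilon)+O(\varepsilon)$ for these data. The hypothesis $a>K$ cannot be weakened to $a\ge K$, since the global solution $\varphi(x-Mt)$ has $a=K=1$.

Second, the criterion matches the linear theory of \cite{MP}. For any $v\in\cC$, identities \eqref{reproduce} and \eqref{Kphi} give
\[
K(\varphi+\varepsilon v)^2=1+\varepsilon\big(2Mv(0)-m^2I(v)\big)+\varepsilon^2K(v)^2,
\]
while $a\ge1-\varepsilon v'(0^+)$. Thus $a-K\ge-\varepsilon\lambda(v)+O(\varepsilon^2)$, where
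\[
\lambda(v):=v'(0^+)+Mv(0)-\frac{m^2}2I(v).
\]
If $\lambda(v)<0$, then $\varphi+\varepsilon v$ breaks for all small $\varepsilon>0$, with $T\le\log(1/\varepsilon)+O(1)$. The number $\lambda(v)$ is exactly the coefficient of $e^t$ in the linearized slope to the right of the peak, as computed in \cite[Section 3]{MP}.

\end{document}
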